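\documentclass[12pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Ergodicity of substitution drives]{Hilbert-space ergodicity for period-doubling and asymptotically Floquet drives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two gates in $\SU(d)$ are applied in the order prescribed by a substitution sequence, and we ask whether their products equidistribute. For the period-doubling sequence we prove that they do, for almost every pair of gates, whenever $d$ is a power of two or a prime. In particular, the period-doubling drive is completely Hilbert-space ergodic on any number of qubits. We also answer a question of Pilatowsky-Cameo, Choi and Ho on substitutions that produce arbitrarily long runs of one letter. For their example $0\mapsto 001$, $1\mapsto 11$ and almost every pair of qubit gates, no state equidistributes. Replacing $1\mapsto 11$ by $1\mapsto 1$ restores ergodicity.
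\end{abstract}

\maketitle

\section{Introduction and main results}

The distribution of long products in a compact group is a classical topic in probability and ergodic theory. For independent factors, the possible limits are described in \cite{Csiszar,KI,Kloss}. Much less is known if the factors follow a deterministic rule of low complexity. This situation has recently attracted attention in quantum dynamics, as a model for thermalization under aperiodic driving \cite{NSS,PCH,PDHC,PMCH}. One fixes a dimension $d\geqslant 2$, two \emph{gates} $A_0,A_1\in G=\SU(d)$ and a sequence $\omega\in\{0,1\}^\N$, and studies the \emph{drive}
\[
U_0=I,\qquad U_t=A_{\omega_t}\cdots A_{\omega_2}A_{\omega_1}.
\]
The drive is \emph{completely Hilbert-space ergodic} if the orbit $(U_t\psi)_{t\geqslant 0}$ of every state $\psi\in\C\PP^{d-1}$ is equidistributed for the $G$-invariant probability measure. This follows if $(U_t)_{t\geqslant0}$ is equidistributed for the Haar measure on $G$, in which case we call the drive \emph{completely unitary ergodic}. (In \cite{PCH}, this term refers to the slightly weaker property of equidistribution modulo the center.)

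A periodic sequence never has these properties, and fixed points of substitutions are among the simplest aperiodic candidates. A substitution acts on pairs of gates as a renormalization map. For the Fibonacci substitution, which is an automorphism of the free group, this map preserves the Haar measure. Poincar\'e recurrence then gives ergodicity for almost all gates in every dimension; see \cite{PDHC}, where convergence of the time averages is assumed, and compare \cite{Scheglov} for interval exchanges. For a non-invertible substitution this argument is not available, and the renormalized gates may almost commute for a very long time. To our knowledge, the only such case that has been settled is the Thue--Morse drive for $d=2$, which Pilatowsky-Cameo, Choi and Ho \cite{PCH} proved to be almost surely ergodic, using a recurrence argument of Nazarov. For the \emph{period-doubling} substitution $0\mapsto 01$, $1\mapsto 00$, they provide numerical evidence in dimensions $2$ and $5$.

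We prove ergodicity of the period-doubling drive in both of these dimensions and in infinitely many others. It is the case $k=2$ of the following result.

\begin{theorem}
\label{THM:main}
Let $k\geqslant 2$ and let $\omega$ be the fixed point of the substitution
\[
\varrho\colon\quad 0\mapsto 0^{k-1}1,\quad 1\mapsto 0^k.
\]
Assume that $d$ is prime, or that every prime divisor of $d$ divides $k$. Then the drive is completely unitary ergodic for Haar-almost every $(A_0,A_1)\in \SU(d)^2$.
\end{theorem}

In particular, every dimension is covered by some $k$. The case of most interest for many-body systems is the following.

\begin{coro}
For every $N\in\N$ and almost every pair of gates in $\SU(2^N)$, the period-doubling drive on $N$ qubits is completely Hilbert-space ergodic.
\end{coro}

It does not suffice that the gates generate a dense subgroup. If $d=k=2$ and $\tr A_0=0$, then $A_0^2=-I$, and all $U_{2t}$ lie in the abelian group generated by $-I$ and $A_1A_0$.

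A second class of examples in \cite{PCH} comes from non-primitive substitutions such as $0\mapsto 001$, $1\mapsto 11$. Their fixed points contain arbitrarily long runs of the letter $1$, and the drives are called \emph{asymptotically Floquet}. Whether they are completely Hilbert-space ergodic is posed in \cite{PCH} as an open question. We consider the family
\begin{equation}
\label{EQ:floquet-family}
\varrho\colon\quad 0\mapsto 0\,1^p\,0\,1^q,\quad 1\mapsto 1^m,
\qquad c:=q+(m-1)p\geqslant 1,
\end{equation}
with integers $p,q\geqslant 0$ and $m\geqslant 1$. The condition on $c$ only excludes periodic fixed points. Up to exchanging the letters, this family contains all non-primitive binary substitutions with non-empty images of length at most three and an aperiodic fixed point. This is the range of lengths examined in \cite{PCH}. The answer depends on how fast the runs grow.

\begin{theorem}
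\label{THM:floquet}
Let $\omega$ be the fixed point of \eqref{EQ:floquet-family} that starts with $0$.
\begin{enumerate}
\item If $m=1$ and $d$ is a prime or a power of two, the drive is completely unitary ergodic for almost every pair of gates.
\item If $m=2$ and $d=2$, then for almost every pair of gates no state has an equidistributed orbit.
\item If $m\geqslant 3$, then for every $d$ and every pair of gates no state has an equidistributed orbit.
\end{enumerate}
\end{theorem}

The third item is elementary, because a single run then occupies a positive proportion of the elapsed time. This does not happen for $m=2$, which is the case of the example in \cite{PCH}. For one qubit, the classification is complete.

\begin{coro}
For $d=2$, the drive generated by \eqref{EQ:floquet-family} is almost surely completely Hilbert-space ergodic if $m=1$, and almost surely not if $m\geqslant 2$.
\end{coro}

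In all these examples, renormalization takes the form $C_{n+1}=C_n^kD_n$ with diagonal matrices $D_n$. Close to the diagonal subgroup, each step multiplies the modulus of an off-diagonal entry by approximately $|1+z+\ldots+z^{k-1}|$, where $z$ is a ratio of eigenvalues of $C_n$. The logarithm of this factor has logarithmic singularities and mean zero. Thus there is no positive exponent that would push typical orbits away from the diagonal subgroup. For the positive results, we use instead a complex perturbation of the gates and a boundary uniqueness theorem, in the spirit of Kotani theory \cite{AK,Kotani}. For $m=2$, we show that the orbit stays near the diagonal subgroup during blocks of steps that are comparable in length to all previous steps together. That such blocks prevent convergence also underlies the analysis of the Thue--Morse potential in \cite{GLS}, where the blocks consist of equal binary digits.

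We do not know whether Theorem~\ref{THM:main} holds without the restriction on $d$, which enters only in Lemma~\ref{LEM:alternative}. The case $m=2$, $d\geqslant 3$ of \eqref{EQ:floquet-family} and the Thue--Morse drive for $d\geqslant 3$ are not covered either.

\section{Renormalization and random products}

We write $T$ for the diagonal subgroup of $G$ and measure distances in the operator norm. For a word $w=w_1\cdots w_n$, let
\[
g(w)=A_{w_1}^{-1}\cdots A_{w_n}^{-1}.
\]
Then $g(vw)=g(v)g(w)$ and $U_t=g(\omega_1\cdots\omega_t)^{-1}$.

In the setting of Theorem~\ref{THM:main}, let $W_n=\varrho^n(0)$ and $W'_n=\varrho^n(1)$. We have $W_{n+1}=W_n^{k-1}W_n'$ and $W'_{n+1}=W_n^k$, so $W_n$ and $W_n'$ differ only in their last letter. In the setting of Theorem~\ref{THM:floquet}, let $k=2$ and $W_n=\varrho^n(01^p)$. Since $\varrho(01^p)=01^p01^p1^c$, we have
\begin{equation}
\label{EQ:words}
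W_{n+1}=W_nW_n1^{cm^n}.
\end{equation}
In both settings $W_n$ is a prefix of $\omega$, and the matrices $C_n=g(W_n)$ satisfy
\begin{equation}
\label{EQ:recursion}
C_{n+1}=C_n^kD_n .
\end{equation}
In the first one, $D_n=g(W_n)^{-1}g(W_n')$ obeys $D_{n+1}=D_n^{-1}$, so $D_n=D^{(-1)^n}$ with $D=A_0A_1^{-1}$. In the second one, $D_n=D^{cm^n}$ with $D=A_1^{-1}$.

If the gates are Haar distributed, then so is $(C_0,D)$. Our statements are invariant under simultaneous conjugation. By Fubini's theorem, we may therefore fix a typical $D\in T$ and consider almost every $C_0$. We call $(D_n)_{n\geqslant0}$ \emph{admissible} if there is an element $D_*$ that generates a dense subgroup of $T$ such that $D_n\in\{D_*,D_*^{-1}\}$ for all $n$. In Theorem~\ref{THM:main} and in Theorem~\ref{THM:floquet}(1), this holds for almost every $D$. Until the end of Section~\ref{SEC:subspaces}, we fix an admissible sequence and regard $C_n$ as a function of $C_0$ via \eqref{EQ:recursion}.

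\begin{lemma}
\label{LEM:null}
The preimage of a null set under the map $C_0\mapsto C_n$ is a null set.
\end{lemma}

\begin{proof}
The Jacobian of $C\mapsto C^k$ with respect to Haar measure is
\begin{equation}
\label{EQ:jacobian}
\bigl|\det\bigl(1+\Ad(C)+\ldots+\Ad(C)^{k-1}\bigr)\bigr|.
\end{equation}
The determinant is real analytic and non-zero at $C=I$. Hence each step in \eqref{EQ:recursion} is a local diffeomorphism outside a closed null set.
\end{proof}

The position of a copy of $W_n$ in $W_N$ is described by $N-n$ digits. To average over these positions, let $(\epsilon_n)_{n\geqslant0}$ be independent and uniformly distributed on $\{0,\ldots,k-1\}$, and set
\[
\Gamma_{n,N}=C_{N-1}^{\epsilon_{N-1}}\cdots C_{n+1}^{\epsilon_{n+1}}C_n^{\epsilon_n},\qquad \Gamma_{n,n}=I.
\]
In Sections 2 to 4, $\PP$ and $\E$ refer to these digits only.

\begin{lemma}
\label{LEM:criterion}
In the setting of Theorem~\ref{THM:main} or Theorem~\ref{THM:floquet}(1), assume that for every $n$ the law of $\Gamma_{n,N}$ tends to the Haar measure as $N\to\infty$. Then the drive is completely unitary ergodic.
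\end{lemma}

\begin{proof}
Let $\pi$ be a non-trivial irreducible unitary representation of $G$ and
\[
S(w)=\sum_{t=0}^{|w|-1}\pi\bigl(g(w_1\cdots w_t)\bigr).
\]
Then $S(vw)=S(v)+\pi(g(v))S(w)$, and $S(w)$ does not depend on the last letter of $w$. With the convention $c=0$ in the first setting, we get in both settings
\[
\Bigl\|S(W_{n+1})-\sum_{j=0}^{k-1}\pi(C_n^j)S(W_n)\Bigr\|\leqslant c.
\]
Iteration gives
\[
\bigl\|k^{-N}S(W_N)-\E[\pi(\Gamma_{n,N})]\,k^{-n}S(W_n)\bigr\|\leqslant ck^{-n}.
\]
Letting first $N$ and then $n$ tend to infinity shows that $\|S(W_N)\|=o(k^N)$. If $S_n^*$ is the maximum of $\|S(w)\|$ over all prefixes $w$ of $W_n$, then
\[
S^*_{n+1}\leqslant S_n^*+k\|S(W_n)\|+c,
\]
and hence $S_n^*=o(k^n)$. Since $|W_n|\geqslant k^n$, it follows that $\|S(\omega_1\cdots\omega_t)\|=o(t)$. By Weyl's criterion $(U_t^{-1})$ is equidistributed, and so is $(U_t)$.
\end{proof}

\section{Confinement to a subgroup}

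If the hypothesis of Lemma~\ref{LEM:criterion} fails, the random products are confined to a proper subgroup. Up to translations, this is a general feature of infinite convolutions on compact groups \cite{Csiszar,Kloss}. In our situation no translations are needed and the subgroup contains $T$, which leaves very few possibilities. We repeatedly use that a bounded sequence converges if its increments tend to zero and it has only finitely many accumulation points.

\begin{lemma}
\label{LEM:confinement}
Assume that, for some $n_0$, the law of $\Gamma_{n_0,N}$ does not tend to the Haar measure. Then there is a closed subgroup $H$ with $T\subset H\subsetneq G$ such that for every $\delta>0$,
\begin{equation}
\label{EQ:confinement}
\lim_{n\to\infty}\PP\bigl(\dist(\Gamma_{n,N},H)<\delta\text{ for all }N\geqslant n\bigr)=1.
\end{equation}
\end{lemma}

\begin{proof}
Choose a non-trivial irreducible unitary representation $\pi$ such that $\E[\pi(\Gamma_{n_0,N})]$ does not tend to $0$. The adjoint of this matrix is $L_{n_0}\cdots L_{N-1}$, where
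\[
L_n=\frac1k\sum_{j=0}^{k-1}\pi(C_n)^{-j}.
\]
There are $N_i\to\infty$ and unit vectors $e_i$ such that $L_{n_0}\cdots L_{N_i-1}e_i$ stays away from $0$. After passing to a subsequence, $v_n=\lim_i L_n\cdots L_{N_i-1}e_i$ exists for all $n\geqslant n_0$. We have $v_n=L_nv_{n+1}$, so $|v_n|$ increases to a limit $\rho\in(0,1]$. Set $\eta_n^2=\rho^2-|v_n|^2$.

For fixed $n$, the process $X_N=\pi(\Gamma_{n,N})^{-1}v_N$ is a martingale with $X_n=v_n$ and $|X_N|=|v_N|$. Orthogonality of its increments and Doob's inequality give
\begin{equation}
\label{EQ:doob}
\E\,|v_N-\pi(\Gamma_{n,N})v_n|^2\leqslant\eta_n^2,
\qquad
\E\sup_{N\geqslant n}|v_N-\pi(\Gamma_{n,N})v_n|^2\leqslant4\eta_n^2.
\end{equation}
The case $N=n+1$ shows that $v_{n+1}-v_n\to0$ and $\pi(C_n)v_n-v_n\to0$. Since $D_n=C_n^{-k}C_{n+1}$, also $\pi(D_*)v_n-v_n\to0$. Hence all accumulation points of $(v_n)$ are fixed by $T$.

Let $v$ be one of them and let $H$ be its stabilizer. By \eqref{EQ:doob}, the distance from $v_N$ to the orbit $\pi(G)v_n$ is at most $\eta_n$, so all accumulation points lie in $\pi(G)v$. If $\pi(g)v$ is fixed by $T$, then $T$ and $g^{-1}Tg$ are maximal tori of $H$. They are conjugate in $H$, whence $g\in N(T)H$, with $N(T)$ the normalizer of $T$. As $N(T)/T$ is finite, there are only finitely many accumulation points, and $v_n\to v$.

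Since $v\neq0$, we have $H\neq G$. By \eqref{EQ:doob}, $\E\sup_N|v-\pi(\Gamma_{n,N})v|^2\to0$ as $n\to\infty$. This implies \eqref{EQ:confinement} by compactness.
\end{proof}

Next, we use the recursion to reduce the group of components of $H$. Let $\mc M\subset G$ be the set of matrices with characteristic polynomial $z^d+(-1)^d$.

\begin{lemma}
\label{LEM:alternative}
Let $d$ and $k$ be as in Theorem~\ref{THM:main}, and let $H$ be as in Lemma~\ref{LEM:confinement}. Then one of the following holds.
\begin{enumerate}
\item[(a)] There is a diagonal projection $P\neq0,I$ with
\[
\lim_{n\to\infty}\,\sup_{N\geqslant n}\bigl\|\E[\Gamma_{n,N}P\,\Gamma_{n,N}^{-1}]-P\bigr\|=0.
\]
\item[(b)] The numbers $d$ and $k$ are coprime, and $\dist(C_n,\mc M)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complexified Lie algebra of $H$ is spanned by the traceless diagonal matrices and certain elementary matrices $E_{ij}$. It is closed under adjoints and brackets, so the pairs $(i,j)$ that occur define an equivalence relation. Thus the identity component $H^0$ consists of all elements of $G$ that preserve each summand of a decomposition
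\[
\C^d=V_1\oplus\cdots\oplus V_r,\qquad r\geqslant 2,
\]
into coordinate subspaces. The $V_i$ are irreducible and pairwise inequivalent under $H^0$, so $H$ permutes them. This defines a homomorphism $\tau$ from $H$ to the symmetric group on $r$ symbols, which is trivial on $H^0\supset T$. It extends to a locally constant function near $H$. For small $\delta$, the extension is multiplicative on products of at most $k+1$ elements that are $\delta$-close to $H$.

By \eqref{EQ:confinement} we have $\dist(C_n,H)\to0$, and so $\tau(C_{n+1})=\tau(C_n)^k$ for large $n$. The cyclic groups generated by $\tau(C_n)$ therefore decrease, and eventually equal a group $\Sigma$ whose order is coprime to $k$. For large $n$, induction on $N$ shows that $\tau(\Gamma_{n,N})\in\Sigma$ for all $N\geqslant n$ on the event in \eqref{EQ:confinement}.

If $\Sigma$ is not transitive, let $P$ be the projection onto the sum of the $V_i$ in one orbit. Then $\|\Gamma_{n,N}P\,\Gamma_{n,N}^{-1}-P\|\leqslant2\delta$ on that event. Since $\delta$ is arbitrary, (a) follows.

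If $\Sigma$ is transitive, its generators are $r$-cycles. Hence $r$ is coprime to $k$, and $r$ divides $d$ because all $V_i$ have the same dimension. By our assumption on $d$, this forces $d$ to be prime and $r=d$. So $C_n$ approaches the set of monomial matrices in $G$ whose permutation is a $d$-cycle. These matrices belong to $\mc M$.
\end{proof}

The second alternative is ruled out by volume expansion.

\begin{lemma}
\label{LEM:volume}
If $d$ and $k$ are coprime, the set of $C_0$ with $\dist(C_n,\mc M)\to0$ is a null set.
\end{lemma}

\begin{proof}
For $C\in\mc M$, the operator $\Ad(C)$ has the eigenvalue $1$ with multiplicity $d-1$, and every other $d$-th root of unity with multiplicity $d$. These roots are permuted by $z\mapsto z^k$, so the Jacobian \eqref{EQ:jacobian} equals
\[
k^{d-1}\prod_{z^d=1,\,z\neq1}\Bigl|\frac{1-z^k}{1-z}\Bigr|^d=k^{d-1}\geqslant2.
\]
Moreover, $z\mapsto z^k$ is injective on a neighborhood of the set of roots of $z^d+(-1)^d$. By functional calculus, $C\mapsto C^k$ is injective on a neighborhood $\mc O$ of $\mc M$, and we may assume that its Jacobian is at least $3/2$ there. The set of values of $C_n$ for which $C_n,\ldots,C_{N-1}\in\mc O$ has thus measure at most $(2/3)^{N-n}$. Let $N\to\infty$ and apply Lemma~\ref{LEM:null}.
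\end{proof}

\section{Exclusion of invariant subspaces}
\label{SEC:subspaces}

It remains to rule out alternative (a). In this section $d$ and $k$ are arbitrary. We fix a traceless Hermitian matrix $Z$ and consider $Y_n=\E[\Gamma_{0,n}Z\,\Gamma_{0,n}^{-1}]$, that is,
\[
Y_0=Z,\qquad Y_{n+1}=\frac1k\sum_{j=0}^{k-1}C_n^jY_nC_n^{-j}.
\]

\begin{lemma}
\label{LEM:Y}
For every $C_0\in G$, the sequence $(Y_n)$ converges to a traceless real diagonal matrix $Y$, and $C_nY-YC_n\to0$.
\end{lemma}

\begin{proof}
In the Hilbert--Schmidt norm,
\[
\|Y_n\|_2^2-\|Y_{n+1}\|_2^2=\frac1k\sum_{j=0}^{k-1}\|C_n^jY_nC_n^{-j}-Y_{n+1}\|_2^2.
\]
The left side is summable. Hence $Y_{n+1}-Y_n\to0$ and $C_nY_n-Y_nC_n\to0$. Using $D_n=C_n^{-k}C_{n+1}$, we see that all accumulation points commute with $D_*$ and are therefore diagonal. The sum of the $j$ largest eigenvalues of a Hermitian matrix is convex and invariant under unitary conjugation, so it is non-increasing along $(Y_n)$. Thus all accumulation points have the same eigenvalues, with multiplicity. There are only finitely many such diagonal matrices, and $(Y_n)$ converges.
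\end{proof}

We now fix $C_0\in G$ and perturb it in the direction of $Z$. For $\theta\in\C$, let $C_n(\theta)$ be the solution of \eqref{EQ:recursion} with $C_0(\theta)=e^{i\theta Z}C_0$. This is an entire function of $\theta$. For real $\theta$ it takes values in $G$, and we write $Y(\theta)$ for the limit in Lemma~\ref{LEM:Y}. This limit determines the behavior of $C_n(\cdot)$ on the scale $k^{-n}$.

\begin{lemma}
\label{LEM:scaling}
For every $\theta_0\in\R$, we have locally uniformly in $\zeta\in\C$,
\[
R_n(\zeta):=C_n(\theta_0+k^{-n}\zeta)\,C_n(\theta_0)^{-1}\xrightarrow{n\to\infty}e^{i\zeta Y(\theta_0)}.
\]
\end{lemma}

\begin{proof}
Let $C_n$, $Y_n$ and $Y$ refer to the parameter $\theta_0$. We have $R_0(\zeta)=e^{i\zeta Z}$ and
\begin{equation}
\label{EQ:R}
R_{n+1}(\zeta)=\prod_{j=0}^{k-1}C_n^jR_n(\zeta/k)C_n^{-j},
\end{equation}
with $j$ increasing from left to right. By induction, $\|R_n(\zeta)\|\leqslant e^{|\zeta|\|Z\|}$, $R_n(0)=I$ and $R_n'(0)=iY_n$. Cauchy's estimates give $R_n(\zeta)=I+i\zeta Y_n+O(|\zeta|^2)$ for $|\zeta|\leqslant1$, uniformly in $n$.

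Restrict $\zeta$ to a compact set and fix a large $\ell$. By \eqref{EQ:R}, $R_{n+\ell}(\zeta)$ is a product of $k^\ell$ conjugates of $R_n(k^{-\ell}\zeta)$. Each conjugating matrix is a product of boundedly many factors from $C_n,\ldots,C_{n+\ell-1}$, so its commutator with $Y$ tends to zero as $n\to\infty$. Each conjugate therefore equals
\[
e^{ik^{-\ell}\zeta Y}+O(k^{-2\ell})+o(1),
\]
and has norm at most $e^{k^{-\ell}|\zeta|\|Z\|}$. A telescoping sum shows that $R_{n+\ell}(\zeta)=e^{i\zeta Y}+O(k^{-\ell})+o(1)$ as $n\to\infty$, where the implied constant does not depend on $\ell$. Since $\ell$ was arbitrary, the claim follows.
\end{proof}

If $Y(\theta_0)\neq0$, the matrices $C_n(\theta)$ thus have a dominant subspace for suitable $\theta$ above $\theta_0$. We show that this subspace moves very little in later steps. Let $Q\neq0,I$ be a diagonal projection, and write matrices in block form with respect to $\C^d=\operatorname{ran}Q\oplus\ker Q$. Let $\mc B$ be the closed unit ball in the space of linear maps $x\colon\operatorname{ran}Q\to\ker Q$. A matrix $C$ acts on the graphs of such maps by
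\[
C\cdot x=(C_{21}+C_{22}x)(C_{11}+C_{12}x)^{-1},
\]
whenever the inverse exists. We denote by $\mc S$ the set of all $C$ for which this action is defined on $\mc B$, maps $\mc B$ into its interior, and has Lipschitz constant less than $1/3$ on $\mc B$. This is an open set of matrices. The sets
\[
\mc U_n=\{\theta\in\C:C_n(\theta)\in\mc S\},\qquad\mc U=\bigcup_{n\geqslant0}\mc U_n
\]
are therefore open, and $x_n(\theta)=C_n(\theta)\cdot0$ is holomorphic on $\mc U_n$.

\begin{lemma}
\label{LEM:trap}
There is a bounded holomorphic function $F$ on $\mc U$ such that
\[
\tfrac12\|x_n(\theta)\|\leqslant\|F(\theta)\|\leqslant\tfrac32\|x_n(\theta)\|
\]
for all $n\geqslant 0$ and $\theta\in\mc U_n$.
\end{lemma}

\begin{proof}
Let $\theta\in\mc U_n$ and $N\geqslant n$. Then $C_N(\theta)$ is a product of copies of $C_n(\theta)$ and elements of $T$, starting with $C_n(\theta)$. Elements of $T$ act on $\mc B$ as linear isometries, so $\theta\in\mc U_N$. All factors preserve the set of $x\in\mc B$ with $\|x\|\leqslant\frac32\|x_n(\theta)\|$. Hence $x_N(\theta)=C_n(\theta)\cdot x$ for some $x$ in this set, and
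\[
\|x_N(\theta)-x_n(\theta)\|\leqslant\tfrac13\|x\|\leqslant\tfrac12\|x_n(\theta)\|.
\]
By Montel's theorem, a subsequence of $(x_N)$ converges locally uniformly on $\mc U$. Its limit $F$ has the required properties.
\end{proof}

We need the following form of the Luzin--Privalov theorem \cite[Chapter 10]{Duren}. A bounded holomorphic function on a Jordan domain with rectifiable boundary has non-tangential limits almost everywhere, and it vanishes identically if these limits are zero on a set of positive length.

\begin{prop}
\label{PROP:irreducible}
For almost every $C_0\in G$, we have $Y=0$.
\end{prop}

\begin{proof}
Let $\mc N$ be the set of $C_0$ such that $(I-Q)C_nQ=0$ for some $n$ and some diagonal projection $Q\neq0,I$. By Lemma~\ref{LEM:null}, this is a null set. We fix $C_0\notin\mc N$ and claim that $Y(\theta)=0$ for almost every $\theta\in\R$. This suffices, by Fubini's theorem and the invariance of Haar measure.

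Assume the contrary. A non-zero $Y(\theta)$ is not scalar, and there are only finitely many diagonal projections. So there are $Q\neq0,I$ and a set $E\subset\R$ of positive measure such that, for all $\theta_0\in E$, the projection $Q$ is the spectral projection of $Y(\theta_0)$ for its smallest eigenvalue. We apply Lemma~\ref{LEM:trap} to this $Q$, and consider the truncated cones
\[
\Lambda(\theta_0,\eta)=\{\theta_0+\zeta:|\re\zeta|<\im\zeta<\eta\}.
\]

Fix $\theta_0\in E$. Let $\gamma>0$ be the gap between the two smallest distinct eigenvalues of $Y=Y(\theta_0)$, and choose $\rho$ with $e^{-\gamma\rho}\leqslant1/4$. A point $\theta\in\Lambda(\theta_0,\rho)$ can be written as $\theta_0+k^{-n}\zeta$ with $\rho\leqslant\im\zeta\leqslant k\rho$. Here $\zeta$ stays in a compact set, and $n\to\infty$ as $\theta\to\theta_0$. By Lemmas~\ref{LEM:Y} and~\ref{LEM:scaling}, the matrices $C_n(\theta)$ accumulate only at matrices $e^{i\zeta Y}C$ where $C$ is unitary and commutes with $Y$. Such a matrix is block diagonal, and acts on $\mc B$ as a linear map of norm at most $e^{-\gamma\im\zeta}\leqslant1/4$. In particular, it belongs to $\mc S$ and fixes $0$. It follows that $\theta\in\mc U_n$ for $\theta$ close to $\theta_0$, and that $x_n(\theta)\to0$. In other words, $\Lambda(\theta_0,\eta)\subset\mc U$ for some $\eta>0$, and $F(\theta)\to0$ as $\theta\to\theta_0$ within this cone.

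For fixed $\eta$, the set of all $\theta_0\in\R$ with $\Lambda(\theta_0,\eta)\subset\mc U$ is closed. We can thus find $\eta>0$ and a compact set $E'\subset E$, of positive measure and of diameter less than $\eta$, such that $\mc U$ contains
\[
\Omega=\bigcup_{\theta_0\in E'}\Lambda(\theta_0,\eta)=\{\theta\in\C:\dist(\re\theta,E')<\im\theta<\eta\}.
\]
This is a Jordan domain with rectifiable boundary, and $E'\subset\partial\Omega$. Applying the Luzin--Privalov theorem to the entries of $F$ gives $F=0$ on $\Omega$. Choose $n$ with $\Omega\cap\mc U_n\neq\varnothing$. By Lemma~\ref{LEM:trap}, $x_n$ vanishes on this open set, and so does the entire function $(I-Q)C_n(\theta)Q$. It then vanishes at $\theta=0$, which contradicts $C_0\notin\mc N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main} and Theorem~\ref{THM:floquet}(1)]
For every $n$, the shifted sequence $(D_{n+j})_{j\geqslant0}$ is admissible. Apply Proposition~\ref{PROP:irreducible} to it, with $Z=P-\frac{\tr P}{d}I$ for each diagonal projection $P$. Together with Lemma~\ref{LEM:null}, this shows that almost every $C_0$ satisfies
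\[
\lim_{N\to\infty}\E[\Gamma_{n,N}P\,\Gamma_{n,N}^{-1}]=\frac{\tr P}{d}\,I
\]
for all $n$ and $P$. This excludes alternative (a) in Lemma~\ref{LEM:alternative}. Alternative (b) occurs only on a null set, by Lemma~\ref{LEM:volume}. By Lemma~\ref{LEM:confinement}, the hypothesis of Lemma~\ref{LEM:criterion} holds for almost every $C_0$.
\end{proof}

\section{Long plateaus}

We turn to the family \eqref{EQ:floquet-family} with $d=m=2$. Here $C_{n+1}=C_n^2D_n$ and $D_{n+1}=D_n^2$. Our aim is to find long blocks of indices $n$ for which $C_n$ is very close to $T$. Write
\[
C_n=\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix},\qquad
D_n=\begin{pmatrix}e^{i\beta}&0\\0&e^{-i\beta}\end{pmatrix}.
\]
Since $C_n^2=2\re(a)C_n-I$, the pair $(\pm a,\beta)$ evolves by the map
\[
\Phi(\pm a,\beta)=\bigl(\pm(2a\re a-1)e^{i\beta},\,2\beta\bigr),
\]
defined almost everywhere on $X=(\mathbb D/\pm)\times\R/2\pi\Z$, where $\mathbb D$ is the open unit disc. With $\beta$ frozen at $\pi/2$, the first coordinate is, up to a rotation, the disc map of the Thue--Morse drive in \cite{PCH}. We call
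\[
y=-\log(1-|a|^2)=-\log|b|^2\geqslant 0
\]
the \emph{depth} of a point, so that $\dist(C_n,T)=O(e^{-y/2})$. For Haar distributed gates, the initial point has an absolutely continuous law on $X$. We may therefore work with the infinite measure
\[
d\lambda=\frac{d^2a\,d\beta}{1-|a|^2},\qquad\text{for which}\quad\lambda\{y\leqslant R\}=O(R).
\]
The next lemma shows that $\lambda$ is invariant; compare \cite{PCH,Swirszcz} for the Thue--Morse case.

\begin{lemma}
\label{LEM:preimages}
The map $\Phi$ is almost everywhere four-to-one, with Jacobian $4$ relative to $\lambda$. The preimages $(\pm a',\beta')$ of $(\pm a,\beta)$ and their depths are given by
\begin{equation}
\label{EQ:backward}
\beta'\in\frac\beta2+\{0,\pi\},\qquad a'=\frac{1+w}{\sqrt{2+2\re w}},\qquad y'=y+\log(2+2\re w),
\end{equation}
where $w=\pm ae^{-i\beta/2}$, and the choices of $\beta'$ and $w$ are independent.
\end{lemma}

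\begin{proof}
The map $s+it\mapsto w=2s^2-1+2ist$ is a diffeomorphism from the half disc $\{s>0\}$ onto $\mathbb D$, with inverse $w\mapsto(1+w)/\sqrt{2+2\re w}$. Its Euclidean Jacobian is $8s^2$, and
\[
1-|w|^2=4s^2(1-s^2-t^2),\qquad4s^2=2+2\re w.
\]
So its Jacobian relative to $d^2a/(1-|a|^2)$ is $2$. The doubling of $\beta$ contributes another factor $2$.
\end{proof}

The \emph{backward chain} is the Markov chain on $X$ that moves to one of the four points in \eqref{EQ:backward}, with equal probabilities. By Lemma~\ref{LEM:preimages}, the distribution of $(\Phi^nx,\ldots,\Phi x,x)$ under $\lambda$ is that of the backward chain with initial distribution $\lambda$.

At large depth, $|a|$ is almost $1$. In terms of the angle $\gamma=2\arg a$, the backward chain is then close to the \emph{model chain}
\begin{equation}
\label{EQ:model}
\beta_{j+1}=\frac{\beta_j}2+\pi\xi_j,\qquad\gamma_{j+1}=\frac{\gamma_j-\beta_j}2+\pi\xi_j',
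\end{equation}
where all $\xi_j,\xi_j'$ are independent and uniformly distributed on $\{0,1\}$. The increments of the depth are modeled by the values $f(\gamma_{j+1})$ of the singular potential
\[
f(\gamma)=\log(2+2\cos\gamma)=\sum_{l\neq0}\frac{(-1)^{l-1}}{|l|}e^{il\gamma}.
\]

\begin{lemma}
\label{LEM:model}
Let $(\gamma_0,\beta_0)$ be uniformly distributed on $[0,2\pi)^2$ and $\Sigma_j=\sum_{i=1}^jf(\gamma_i)$. There is $c_1>0$ such that for every $M\in\N$, with $h\in\N$ and $n=M^2h^2$,
\[
\liminf_{h\to\infty}\PP\Bigl(\min_{j\leqslant n}\Sigma_j>-\frac h4,\ \Sigma_n>2Mh\Bigr)\geqslant\frac{c_1}M.
\]
\end{lemma}

\begin{proof}
Modulo $2\pi$, the model chain picks uniformly random preimages under the ergodic toral endomorphism $(\gamma,\beta)\mapsto(2\gamma+2\beta,2\beta)$. It is thus stationary and ergodic, and its transition operator is the transfer operator $\mc L$ of this map. The composition of $f$ with the $j$-th iterate has the frequencies $l2^j(1,j)$, $l\neq0$. These sets are disjoint for different $j$, so $\Sigma_n$ has variance $n\|f\|_2^2=n\pi^2/3$.

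The function $\mc L^je^{il\gamma}$ vanishes unless $2^j$ divides $l$, whence $\|\mc L^jf\|_2\leqslant2^{-j}\|f\|_2$. Following Gordin \cite{Gordin}, we write $f=\chi-\mc L\chi$ with $\chi=\sum_{j\geqslant0}\mc L^jf\in L^2$. Then $\Sigma_j$ is a martingale with stationary ergodic square integrable increments, up to an error whose maximum over $j\leqslant n$ is $o(\sqrt n)$ in probability. The invariance principle for such martingales \cite{Billingsley} shows that $\Sigma_{\lfloor nt\rfloor}/\sqrt n$ converges weakly to a Brownian motion $(B_t)$ with variance $\pi^2t/3$. The lower limit in question is therefore at least
\[
\PP\Bigl(\min_{t\leqslant1}B_t>-\frac1{4M},\ B_1>2\Bigr)=\PP\Bigl(2<B_1<2+\frac1{2M}\Bigr),
\]
by the reflection principle.
\end{proof}

We transfer this estimate to the backward chain. It has to hold for every starting point, including those whose first steps can hit the singularity of $f$.

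\begin{lemma}
\label{LEM:trial}
There is $c_2>0$ with the following property. Let $M\in\N$, let $h\in\N$ be sufficiently large in terms of $M$, and let $n=M^2h^2$. For every starting point of depth $y_0\geqslant h$, the depths $y_j$ of the backward chain satisfy
\[
\PP\Bigl(\min_{j\leqslant n}y_j\geqslant\frac h2,\ y_n\geqslant Mh\Bigr)\geqslant\frac{c_2}M.
\]
\end{lemma}

\begin{proof}
Asymptotic notation refers to $h\to\infty$ with $M$ fixed, and is uniform in the starting point $(\pm a_0,\beta_0)$. We run the model chain from $\gamma_0=2\arg a_0$ and $\beta_0$, both taken in $[0,2\pi)$.

First, we keep the model chain away from the singularity. Call step $j\geqslant1$ \emph{dangerous} if
\[
\dist(\gamma_j,\pi+2\pi\Z)<\pi\max\{2^{-j},n^{-2}\}.
\]
Given $(\xi_i)_{i\geqslant0}$, the angle $\gamma_j$ is uniformly distributed on $2^j$ equally spaced points of the circle. Hence step $j$ is dangerous with probability at most $\max\{2^{-j},2n^{-2}\}$. Given $\gamma_1$, the angle $\gamma_2$ is still uniformly distributed on four equally spaced points, thanks to $\xi_0$ and $\xi_1'$. So with probability at least $\frac12\cdot\frac34$, neither of the first two steps is dangerous. Fix $j_0\geqslant2$ with $2^{-j_0}\leqslant c_1/(32M)$. For large $h$, the event $\mc E_1$ that no step $j\leqslant j_0$ is dangerous has probability at least
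\[
\frac38-\sum_{j\geqslant3}2^{-j}=\frac18.
\]
The event $\mc E_2$ that no step $j_0<j\leqslant2n$ is dangerous fails with probability at most $2^{-j_0}+4/n$.

Next, let $(\gamma_j^*,\beta_j^*)_{j\geqslant0}$ be a model chain with an independent, uniformly distributed starting point, whose $j$-th transition uses $\xi_{j_0+j}$ and $\xi'_{j_0+j}$. It is independent of $\mc E_1$, and \eqref{EQ:model} gives
\begin{equation}
\label{EQ:coupling}
|\gamma_{j_0+j}-\gamma_j^*|=O\bigl((j+1)2^{-j}\bigr).
\end{equation}
Let $\mc E_3$ be the event that its sums $\Sigma_j^*$ satisfy the inequalities in Lemma~\ref{LEM:model} and that
\[
\sum_{1\leqslant j\leqslant10\log_2n}|f(\gamma_j^*)|\leqslant(\log n)^2.
\]
By Markov's inequality, the last condition fails with probability $o(1)$. For large $h$, we obtain
\[
\PP(\mc E_1\cap\mc E_2\cap\mc E_3)\geqslant\frac{c_1}{8M}-2^{-j_0}-o(1)\geqslant\frac{c_1}{16M}.
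\]
From now on we work on this intersection. For $1\leqslant j\leqslant2n$, we have $|1+e^{i\gamma_j}|\geqslant2n^{-2}$ and hence $|f(\gamma_j)|=O(\log n)$. For $10\log_2n<j\leqslant n$, \eqref{EQ:coupling} gives $|f(\gamma_{j_0+j})-f(\gamma_j^*)|=O(n^{-7})$. Therefore,
\begin{equation}
\label{EQ:sums}
\sum_{i=1}^jf(\gamma_i)=\Sigma_j^*+O\bigl((\log n)^2\bigr)\qquad\text{for all }j\leqslant n.
\end{equation}

Finally, we realize the backward chain $(\pm a_j,\beta_j)$ on the same probability space. Let $\tilde\gamma_j$ be a real value of $2\arg a_j$ closest to $\gamma_j$. In \eqref{EQ:backward}, choose $\beta_{j+1}$ as in \eqref{EQ:model} and
\[
w=|a_j|e^{i\alpha},\qquad\alpha=\frac{\tilde\gamma_j-\beta_j}2+\pi\xi_j'.
\]
Set $\kappa=e^{-h/2}$. We show by induction on $j\leqslant n$ that $y_j\geqslant h/2$ and $|\tilde\gamma_j-\gamma_j|\leqslant8n^2\kappa$. Assume this up to some $j<n$. Then $|\alpha-\gamma_{j+1}|\leqslant4n^2\kappa$, so $|1+e^{i\alpha}|\geqslant n^{-2}$ for large $h$. Also $|w-e^{i\alpha}|\leqslant1-|a_j|^2\leqslant\kappa$. Since $2\arg(1+e^{i\alpha})=\alpha$ modulo $2\pi$, the angle $2\arg a_{j+1}=2\arg(1+w)$ is within $4n^2\kappa$ of $\alpha$. This gives the bound on $|\tilde\gamma_{j+1}-\gamma_{j+1}|$. Furthermore, $|w-e^{i\gamma_{j+1}}|\leqslant5n^2\kappa$ and $2+2\cos\gamma_{j+1}\geqslant4n^{-4}$, so that
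\[
y_{j+1}-y_j=f(\gamma_{j+1})+O(n^6\kappa).
\]
As $n^7\kappa\to0$, summation and \eqref{EQ:sums} yield
\[
y_{j+1}=y_0+\Sigma_{j+1}^*+O\bigl((\log n)^2\bigr).
\]
By the definition of $\mc E_3$, this is at least $h/2$, which closes the induction. For $j+1=n$, it is at least $Mh$. We can take $c_2=c_1/16$.
\end{proof}

The success probability in Lemma~\ref{LEM:trial} is of order $1/M$, while time scales with $M^2$. This allows an induction on scales. We fix an integer $M\geqslant\max\{2,2/c_2\}$ and an integer $h_0$ beyond which the lemma applies, and set $h_i=h_0M^i$. A \emph{plateau of order} $i$ consists of $h_{i+1}^2+1$ consecutive times at which the depth is at least $h_i/2$.

\begin{lemma}
\label{LEM:waiting}
There is $K>0$ such that, for every $i\geqslant 0$ and every starting point, the expected time until the backward chain completes a plateau of order $i$ is at most $Kh_{i+1}^2$.
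\end{lemma}

\begin{proof}
For $i\geqslant0$, consider the first time at which the chain completes a plateau of order $i$ and is at depth at least $h_{i+1}$. Let $t_i$ be the supremum of its expectation over all starting points. Let $t_{-1}$ be the corresponding supremum for the time needed to reach depth $h_0$. In each step, $\re w\geqslant0$ with probability at least $1/2$, in which case the depth grows by at least $\log2$. Hence $t_{-1}<\infty$.

To bound $t_i$, wait until the depth is at least $h_i$, observe the next $h_{i+1}^2$ steps, and repeat. By Lemma~\ref{LEM:trial} and the strong Markov property, each attempt succeeds with conditional probability at least $c_2/M\geqslant2/M^2$. Therefore,
\[
t_i\leqslant\frac{M^2}2\bigl(t_{i-1}+h_{i+1}^2\bigr),
\qquad\text{that is,}\qquad
\frac{t_i}{h_{i+1}^2}\leqslant\frac12\,\frac{t_{i-1}}{h_i^2}+\frac{M^2}2.
\]
So $t_i/h_{i+1}^2$ is bounded.
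\end{proof}

Since $\lambda$ grows only linearly with the depth, this is enough to control forward orbits.

\begin{prop}
\label{PROP:plateaus}
There is $\eta>0$ such that, for $\lambda$-almost every $x$, infinitely many $n\in\N$ satisfy
\[
y(\Phi^jx)\geqslant\eta\sqrt n\qquad\text{for all }n\leqslant j\leqslant(1+\eta)n.
\]
\end{prop}

\begin{proof}
Choose an integer $L\geqslant KM^3$ and set $s_i=L(h_1^2+\ldots+h_i^2)$. Let $\mc R_i$ be the set of points whose forward orbit has a plateau of order $i$ within the time interval $[s_i,s_{i+1}]$. By Lemma~\ref{LEM:waiting} and Markov's inequality, the backward chain fails to complete such a plateau in $s_{i+1}-s_i=Lh_{i+1}^2$ steps with probability at most $M^{-3}$, wherever it starts. Reading orbits backwards from time $s_J$, we get for $i_0<J$,
\[
\lambda\Bigl(\{y\circ\Phi^{s_J}\leqslant3s_J\}\setminus\bigcup_{i=i_0}^{J-1}\mc R_i\Bigr)
\leqslant M^{-3(J-i_0)}\lambda\{y\leqslant3s_J\}.
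\]
Since $s_J=O(M^{2J})$, this tends to zero as $J\to\infty$. Hence almost every $x$ lies in infinitely many $\mc R_i$, or satisfies $y(\Phi^nx)>3n$ for infinitely many $n$.

A plateau of order $i$ in $[s_i,s_{i+1}]$ starts at a time $n$ with $s_i\leqslant n\leqslant2Lh_{i+1}^2$. In the first case, the claim therefore holds with $\eta=1/(4LM)$. In the second case, we use that $\Phi$ lowers the depth by at most $\log4$, due to \eqref{EQ:backward}. So $y(\Phi^nx)>3n$ implies $y(\Phi^jx)\geqslant n$ for $n\leqslant j\leqslant2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:floquet}(2) and (3)]
Let $d=m=2$. For almost every pair of gates, there are infinitely many $n$ as in Proposition~\ref{PROP:plateaus}; set $N=\lfloor(1+\eta)n\rfloor$. By \eqref{EQ:words},
\[
|W_N|=2^N|W_0|+cN2^{N-1},
\]
and $W_N$ consists of $2^{N-n}$ copies of $W_n$ together with $2^{N-1-j}$ runs $1^{c2^j}$ for each $n\leqslant j<N$. These runs have total length $c(N-n)2^{N-1}$, so their proportion of $W_N$ tends to $\eta/(1+\eta)$. If a prefix $w$ of $W_N$ ends in one of them, then
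\[
g(w)=C_{N-1}^{\epsilon_{N-1}}\cdots C_{j+1}^{\epsilon_{j+1}}C_j^2D^s
\]
for some $n\leqslant j<N$, digits $\epsilon_i\in\{0,1\}$ and $s\geqslant0$. Each of the matrices $C_i$ that occur is $O(e^{-\eta\sqrt n/2})$-close to $T$. The corresponding $U_t=g(w)^{-1}$ thus satisfies
\[
\dist(U_t,T)=O\bigl(ne^{-\eta\sqrt n/2}\bigr)=o(1).
\]
For every state $\psi$, the empirical measures of $(U_t\psi)$ therefore have an accumulation point that gives mass at least $\eta/(1+\eta)$ to $T\psi$. This set is a circle or a point in $\C\PP^1$, which proves (2).

If $m\geqslant3$, the final run $1^{cm^n}$ of $W_{n+1}$ occupies a proportion that tends to $(m-2)/m$. During this run, the state stays in $T\psi_n$, where $\psi_n=U_{2|W_n|}\psi$. Along a subsequence, $\psi_n$ converges to some $\psi'$. So an accumulation point of the empirical measures gives positive mass to $T\psi'$. This orbit has dimension at most $d-1$ and is a null set in $\C\PP^{d-1}$, which proves (3).
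\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
A.~Avila and R.~Krikorian, Monotonic cocycles, \emph{Invent. Math.} \textbf{202} (2015), 271--331.

\bibitem{Billingsley}
P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, New York (1999).

\bibitem{Csiszar}
I.~Csisz\'ar, On infinite products of random elements and infinite convolutions of probability distributions on locally compact groups, \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} \textbf{5} (1966), 279--295.

\bibitem{Duren}
P.~L.~Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, New York (1970).

\bibitem{GLS}
P.~Gohlke, G.~Lamprinakis and J.~Schmeling, Fast dimension spectrum for a potential with a logarithmic singularity, arXiv:2306.00515.

\bibitem{Gordin}
M.~I.~Gordin, The central limit theorem for stationary processes, \emph{Soviet Math. Dokl.} \textbf{10} (1969), 1174--1176.

\bibitem{KI}
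Y.~Kawada and K.~It\^o, On the probability distribution on a compact group. I, \emph{Proc. Phys.-Math. Soc. Japan} \textbf{22} (1940), 977--998.

\bibitem{Kloss}
B.~M.~Kloss, Probability distributions on bicompact topological groups, \emph{Teor. Veroyatnost. i Primenen.} \textbf{4} (1959), 255--290.

\bibitem{Kotani}
S.~Kotani, Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schr\"odinger operators, in \emph{Stochastic Analysis (Katata/Kyoto, 1982)}, North-Holland, Amsterdam (1984), 225--247.

\bibitem{NSS}
S.~Nandy, A.~Sen and D.~Sen, Aperiodically driven integrable systems and their emergent steady states, \emph{Phys. Rev. X} \textbf{7} (2017), 031034.

\bibitem{PCH}
S.~Pilatowsky-Cameo, S.~Choi and W.~W.~Ho, Critically slow Hilbert-space ergodicity in quantum morphic drives, arXiv:2502.06936.

\bibitem{PDHC}
S.~Pilatowsky-Cameo, C.~B.~Dag, W.~W.~Ho and S.~Choi, Complete Hilbert-space ergodicity in quantum dynamics of generalized Fibonacci drives, \emph{Phys. Rev. Lett.} \textbf{131} (2023), 250401; arXiv:2306.11792.

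\bibitem{PMCH}
S.~Pilatowsky-Cameo, I.~Marvian, S.~Choi and W.~W.~Ho, Hilbert-space ergodicity in driven quantum systems: obstructions and designs, \emph{Phys. Rev. X} \textbf{14} (2024), 041059; arXiv:2402.06720.

\bibitem{Scheglov}
D.~Scheglov, Weak mixing for compact Lie extensions of interval exchange transformations, arXiv:1910.03015.

\bibitem{Swirszcz}
G.~\'Swirszcz, On a certain map of a triangle, \emph{Fund. Math.} \textbf{155} (1998), 45--57.

\end{thebibliography}

\end{document}
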